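\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\baselineskip=17pt

\title[Upper bounds for almost all Dirichlet $L$-functions]{The conjectures of Littlewood and Montgomery for almost all Dirichlet $L$-functions at polynomial heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that almost all Dirichlet $L$-functions satisfy upper bounds of the conjectured size at every height up to a power of the conductor. For any fixed $A>0$, however large, all but $O(x^{1+\ep})$ of the $\asymp x^2$ primitive characters of conductor at most $x$ satisfy
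$\max_{|t|\leq x^A}|L(1+it,\chi)|\leq e^{\gamma}(\log\log x+\log\log\log x+O(1))$.
This removes the factor $2$ from the bound that Littlewood obtained under the Generalized Riemann Hypothesis, and gives an asymptotic formula for the maximum. For $1-1/(2A+2)<\sigma<1$, we show that almost all characters satisfy Montgomery's conjectured bound
$\log L(\sigma+it,\chi)\ll(\log x)^{1-\sigma}(\log\log x)^{-\sigma}$
for all $|t|\leq x^A$. We also remove the factor $2$ for almost all characters of any fixed order.
\end{abstract}

\maketitle

\section{Introduction}

The maximal size of an $L$-function on a vertical line in the critical strip is not known, even under the Generalized Riemann Hypothesis (GRH). Write $\log_j$ for the $j$-th iterate of the logarithm. Littlewood \cite{Li26} showed that
$$
(e^{\gamma}+o(1))\log_2T\leq\max_{1\leq t\leq T}|\zeta(1+it)|\leq(2e^{\gamma}+o(1))\log_2T,
$$
where the upper bound assumes the Riemann Hypothesis. He obtained analogous bounds for Dirichlet $L$-functions in \cite{Li28}. The assertion that the lower bound is the truth is known as Littlewood's conjecture. Granville and Soundararajan \cite{GrSo06} refined it by predicting that the maximum equals
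\begin{equation}\label{Eq:GS}
e^{\gamma}\left(\log_2T+\log_3T+C_1+o(1)\right)
\end{equation}
for an explicit constant $C_1$. For fixed $1/2<\sigma<1$ the gap is wider. Montgomery \cite{Mo77} proved that $\log|\zeta(\sigma+it)|$ attains the order
\begin{equation}\label{Eq:Mont}
(\log T)^{1-\sigma}(\log_2T)^{-\sigma}
\end{equation}
for some $t\leq T$, and conjectured that this order is never exceeded. The Riemann Hypothesis gives only the upper bound $(\log T)^{2-2\sigma+o(1)}$.

Lower bounds of the conjectured size are now available in several families. Aistleitner, Mahatab and Munsch \cite{AMM19} reached \eqref{Eq:GS} up to the value of the constant. Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP19} treated the characters to a prime modulus. Lamzouri \cite{La26} recently did the same for characters of any fixed order, removing GRH from results of \cite{GrSo03,La11}. For small values, see Dong, Yang, Zhao and Zhou \cite{DYZZ26}.

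Upper bounds of the conjectured size are well known outside a small set of heights, or at one given height outside a small set of characters; see \cite{GrSo03,GrSo06,La11}. The conjectures, however, concern a maximum over \emph{all} heights. Let $\F(x)$ be the set of primitive characters of conductor at most $x$, so that $|\F(x)|\asymp x^2$, and consider the range $|t|\leq x^A$. When $A$ is large there are far more heights than characters. Thus even one exceptional character in each unit interval of heights could exhaust the family. The hybrid large sieve gives the bound $(1+A/2+o(1))e^{\gamma}\log_2x$ on the $1$-line for almost all $\chi$, and for $A\geq2$ this is no better than what GRH gives.

In this paper we prove the conjectured upper bounds for almost all characters, with no exceptional heights. On the $1$-line the exponent $A$ is arbitrary, and may even tend to infinity.

\begin{thm}\label{Thm:One}
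Let $\ep>0$ be fixed and $x$ be large. All but $O(x^{1+\ep})$ characters $\chi\in\F(x)$ have the following property. For every $T$ with $x\leq T\leq x^{\log_2x}$, and every $|t|\leq T$,
\begin{equation}\label{Eq:One}
\max\left(|L(1+it,\chi)|,\frac{\zeta(2)}{|L(1+it,\chi)|}\right)\leq e^{\gamma}\left(\log_2T+\log_3T+O\Big(\frac{\log T}{\log x}\Big)\right).
\end{equation}
If moreover $\log T=o(\log x\log_2x)$, and $q$ is the conductor of $\chi$, then
\begin{equation}\label{Eq:Asymp}
\max_{|t|\leq T}|L(1+it,\chi)|\sim e^{\gamma}\frac{\phi(q)}{q}\log_2T.
\end{equation}
\end{thm}

Thus Littlewood's conjecture holds on the whole of $[-T,T]$ for almost all $L$-functions of conductor at most $T^{\omega(T)/\log_2T}$, where $\omega(T)\to\infty$ arbitrarily slowly. In the strip we obtain the order \eqref{Eq:Mont}.

\begin{thm}\label{Thm:Strip}
Let $A>0$ and $1-1/(2A+2)<\sigma<1$ be fixed. There exists $\delta>0$ such that for all but $O(x^{2-\delta})$ characters $\chi\in\F(x)$ we have
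$$
\max_{|t|\leq x^A}|\log L(\sigma+it,\chi)|\ll\frac{(\log x)^{1-\sigma}}{(\log_2x)^{\sigma}}.
$$
\end{thm}

Note that every $\sigma\in(1/2,1)$ is covered, with any $A<(2\sigma-1)/(2-2\sigma)$. For fixed $A$, and with a power saving in the exceptional set, both theorems are sharp apart from the implied constants. Indeed, for any $\delta>0$, values of these sizes are taken at $t=0$ by $\gg x^{2-\delta}$ characters; see \cite{AMMP19} and \cite[Theorems 1.7 and 1.15]{DYZZ26}.

Our last result concerns the set $\F_g(x)$ of characters of order $g$ in $\F(x)$, which has $\gg x/\log x$ elements. Here we also maximize over all twists to an arbitrary modulus.

\begin{thm}\label{Thm:Order}
Let $g\geq2$, $A>0$ and $\ep>0$ be fixed. There exists $\delta>0$ such that for every positive integer $m\leq x^A$, all but $O(x^{1-\delta})$ characters $\chi\in\F_g(x)$ satisfy
\begin{equation}\label{Eq:Order}
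\max\left(|L(1+it,\chi\psi)|,\frac{\zeta(2)}{|L(1+it,\chi\psi)|}\right)\leq(e^{\gamma}+\ep)\log_2x
\end{equation}
for all characters $\psi\bmod m$ and all $|t|\leq x^A$.

Suppose further that for some $\sigma_1<1$, the finite order Hecke $L$-functions of the fields $\mathbb Q(e^{2\pi i/d})$ with $d\mid g$ have no zeros in $\re(s)>\sigma_1$. Then the right-hand side of \eqref{Eq:Order} may be replaced by $e^{\gamma}(\log_2x+\log_3x+O(1))$.
\end{thm}

The last bound matches the lower bound of \cite[Theorem 1.1]{La26} up to the $O(1)$ term. Zero-free half-planes of the required kind have been announced in \cite{OA26,Liu26}. Nothing else in this paper depends on them.

The proofs are short. Their main ingredient is the maximal inequality
\begin{equation}\label{Eq:Max}
\sum_{\chi\in\F(x)}\max_{|t|\leq T}\Big|\sum_{n\leq N}\frac{b_n\chi(n)}{n^{it}}\Big|^2\ll x^2T\log N\sum_{n\leq N}|b_n|^2+x^{1+\ep}\Big(\sum_{n\leq N}|b_n|\Big)^2,
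\end{equation}
valid for $\log N\leq\log x(\log_2x)^5$. The point is that the second term does not depend on $T$. We apply \eqref{Eq:Max} to a power of a short sum over primes, taken so high that the first term is negligible.

The proof of \eqref{Eq:Max} combines two devices of Gallagher: cutting a Dirichlet polynomial into short pieces \cite{Ga70}, and counting divisors of differences as in the larger sieve \cite{Ga71}. A similar principle is known in coding theory, where a set of small bias cannot lie close to a subspace \cite{AS10,AC15}. The use of high moments on blocks of primes follows \cite{GrSo06,La11}.

We emphasize what is not proved. Our results say nothing about any prescribed $L$-function, such as $\zeta(s)$. The exceptional set in Theorem \ref{Thm:One} is slightly too large to give the result for every character to a typical modulus. Finally, we do not show that a typical character attains the term $\log_3T$ in \eqref{Eq:One}.

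\section{Proof of Theorems \ref{Thm:One} and \ref{Thm:Strip}}

Throughout, $x$ is large, $0<\ep<1$, and implied constants may depend on the parameters that are declared fixed. We begin with a mean value estimate for very long sums.

\begin{lem}\label{Lem:Mean}
Let $N\geq3$ satisfy $\log N\leq\log x(\log_2x)^5$. For any complex numbers $c_n$ we have
$$
\sum_{\chi\in\F(x)}\Big|\sum_{n\leq N}c_n\chi(n)\Big|^2\ll_{\ep}x^2\sum_{n\leq N}|c_n|^2+x^{1+\ep}\Big(\sum_{n\leq N}|c_n|\Big)^2.
$$
\end{lem}

\begin{proof}
We expand the square. The diagonal gives the first term. Let $n_1\neq n_2$ and put $h=|n_1-n_2|$. The sum of $\chi(n_1)\overline{\chi}(n_2)$ over the primitive characters modulo $q$ vanishes if $(q,n_1n_2)>1$, and otherwise equals $\sum_{d\mid(q,h)}\phi(d)\mu(q/d)$. Hence
$$
\Big|\sum_{\chi\in\F(x)}\chi(n_1)\overline{\chi}(n_2)\Big|\leq\sum_{d\mid h,\ d\leq x}\phi(d)\frac xd\leq x^{1+\ep/2}\prod_{p\mid h}\left(1-p^{-\ep/2}\right)^{-1}.
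$$
Since $h$ has at most $2\log N$ prime factors, the product is
$\exp(O((\log N)^{1-\ep/2}))\ll x^{\ep/2}$.
\end{proof}

Given $T\geq1$ and a positive integer $m$, we write $\max^*$ for the maximum over all $|t|\leq T$ and all characters $\psi\bmod m$. Only $m=1$ is needed in this section. We partition the integers $1\leq n\leq N$ into \emph{cells} $I$, according to the class of $n$ modulo $m$ and the value of $\lfloor T\log n\rfloor$. There are at most $2mT\log N$ cells. Let $\lambda_n\in[0,1)$ be the fractional part of $T\log n$.

\begin{lem}\label{Lem:Cells}
For any complex numbers $c_n$ we have
$$
{\max}^*\Big|\sum_{n\leq N}\frac{c_n\psi(n)}{n^{it}}\Big|\leq\sum_I\sum_{j\geq0}\frac1{j!}\Big|\sum_{n\in I}c_n\lambda_n^j\Big|.
$$
\end{lem}

\begin{proof}
On each cell, $\psi(n)n^{-it}$ is the product of $\exp(-it\lambda_n/T)$ and a constant of modulus at most $1$. Expand the exponential in a power series and use $|t|\leq T$.
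\end{proof}

Now let $y$ be large, let $k=\pi(2y)-\pi(y)$, and let $a_p$ be complex numbers with $|a_p|\leq1$. We define
$$
S(\chi)=\frac1k\,{\max}^*\Big|\sum_{y<p\leq2y}\frac{a_p\chi(p)\psi(p)}{p^{it}}\Big|.
$$
For a positive integer $u$, we put $N=(2y)^u$ and define $b_n$ by
\begin{equation}\label{Eq:Power}
\Big(\sum_{y<p\leq2y}a_pp^{-s}\Big)^u=\sum_{n\leq N}b_nn^{-s}.
\end{equation}
Then $\sum|b_n|\leq k^u$ and $\sum|b_n|^2\leq u!\,k^u$. The next lemma shows that there is cancellation at every height as soon as the number of primes exceeds a large multiple of $\log(xmT)$.

\begin{lem}\label{Lem:Primes}
Put $Z=xmT$. Suppose that $Z\leq x^{3\log_2x}$, that $y\leq\exp((\log_2x)^3)$, and that $k\geq e^6\log Z$. Then, uniformly for $0<\theta\leq1/2$, all but $O_{\ep}(x^{1+\ep}Z^{2\theta})$ characters $\chi\in\F(x)$ satisfy
\begin{equation}\label{Eq:Primes}
S(\chi)\leq\left(\frac{\log Z}{k}\right)^{\theta}.
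\end{equation}
\end{lem}

\begin{proof}
Let $K=k/\log Z$ and $u=\lceil\log Z/\log K\rceil$. Then $u\leq\frac13\log Z$. It follows that $\log N\leq\log x(\log_2x)^5$ and
\begin{equation}\label{Eq:Choice}
(eu/k)^u\leq K^{-u}\leq1/Z.
\end{equation}
We apply Lemma \ref{Lem:Cells} with $c_n=b_n\chi(n)$, and then Minkowski's inequality. Using Lemma \ref{Lem:Mean} for each $I$ and $j$, we obtain
\begin{align*}
k^u\Big(\sum_{\chi\in\F(x)}S(\chi)^{2u}\Big)^{1/2}
&\ll x\sum_I\Big(\sum_{n\in I}|b_n|^2\Big)^{1/2}+x^{1/2+\ep/4}\sum_I\sum_{n\in I}|b_n|\\
&\ll x\Big(mT\log N\sum_{n\leq N}|b_n|^2\Big)^{1/2}+x^{1/2+\ep/4}\sum_{n\leq N}|b_n|.
\end{align*}
The last step is the Cauchy--Schwarz inequality, and the number of cells enters only the first term. (For general $b_n$ and $m=1$, this argument proves \eqref{Eq:Max}.) By \eqref{Eq:Choice} we deduce that
$$
\sum_{\chi\in\F(x)}S(\chi)^{2u}\ll x^2mT(\log N)(u/k)^u+x^{1+\ep/2}\ll x^{1+\ep/2}.
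$$
Hence the number of $\chi$ with $S(\chi)>K^{-\theta}$ is
$$
\ll x^{1+\ep/2}K^{2u\theta}\leq x^{1+\ep/2}(ZK)^{2\theta}.
$$
Since $K\leq y\ll x^{\ep/2}$, the lemma follows.
\end{proof}

To pass from prime sums to $L$-functions we use Montgomery's zero density estimate \cite[Theorem 12.2]{Mo71}. Let $N(\alpha,T,\chi)$ count the zeros of $L(s,\chi)$ with $\re(s)\geq\alpha$ and $|\im(s)|\leq T$. Then, for $0\leq\theta\leq1/2$ and $Q,T\geq2$,
\begin{equation}\label{Eq:Density}
\sum_{\chi\in\F(Q)}N(1-\theta,T,\chi)\ll(Q^2T)^{3\theta/(1+\theta)}(\log QT)^{14}.
\end{equation}
We also need the following standard approximation; compare \cite[Section 2]{GrSo03}.

\begin{lem}\label{Lem:Approx}
Let $0<\theta\leq1/2$ and $1-\theta<\sigma\leq1$. Let $Z$ be large and put
$$
Y=(\log Z)^{3/(\sigma+\theta-1)}.
$$
Suppose that $\log Y\leq(\log_2Z)^3$ and $Y+3\leq T\leq Z$. Let $\xi$ be a non-principal character of modulus at most $Z$, such that $L(s,\xi)\neq0$ for $\re(s)>1-\theta$ and $|\im(s)|\leq2T$. Then for $|t|\leq T$ we have
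$$
\log L(\sigma+it,\xi)=\sum_{p^j\leq Y}\frac{\xi(p)^j}{jp^{j(\sigma+it)}}+O\left(\frac1{\log Z}\right).
$$
\end{lem}

\begin{proof}
Put $\alpha=1-\theta+1/\log Y$, so that $\alpha\leq\sigma-1/\log Y$. The Borel--Carath\'eodory theorem gives $\log L(s,\xi)\ll\log Z\log Y$ for $\re(s)\geq\alpha$ and $|\im(s)|\leq T+Y$. Apply Perron's formula, truncated at height $Y$, to $\log L(\sigma+it+w,\xi)Y^w/w$, and move the contour to $\re(w)=\alpha-\sigma$. The residue at $w=0$ is $\log L(\sigma+it,\xi)$. The truncation error and the remaining integrals are
$$
\ll Y^{1-\theta-\sigma}(\log Y)^2\log Z\ll1/\log Z.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:One} and \ref{Thm:Strip}]
We work with $m=1$, the height $x^A$, and $Z=x^{A+1}$. The parameters are chosen as follows.
\begin{enumerate}
\item For Theorem \ref{Thm:One}, we take $\sigma=1$, let $A$ run over the integers $1\leq A\leq\log_2x+1$, and put $\theta=\ep/(20A)$. All estimates will be uniform in $A$.
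\item For Theorem \ref{Thm:Strip}, we fix $\theta$ with $1-\sigma<\theta<1/(2A+2)$.
\end{enumerate}
Let $Y$ be as in Lemma \ref{Lem:Approx}. In both cases $\log Y\ll(\log_2x)^2$. Put
$$
y_0=1000\log Z\log_2Z,\qquad y_j=2^jy_0,\qquad k_j=\pi(2y_j)-\pi(y_j).
$$
By the prime number theorem,
\begin{equation}\label{Eq:kj}
k_j\ll\frac{y_j}{\log y_0}\qquad\text{and}\qquad\frac{k_j}{\log Z}\geq\frac{e^6\,2^j}{j+1}.
\end{equation}

We discard the trivial character, and every $\chi$ with $N(1-\theta,2x^A,\chi)>0$. We also discard $\chi$ if \eqref{Eq:Primes} fails for some $y=y_j\leq Y$, where $a_p=(y_j/p)^{\sigma}$ for $p\leq Y$ and $a_p=0$ for $p>Y$.

In case (1) we have $Z^{2\theta}\leq x^{\ep/5}$ and $x^{3\theta(A+2)}\leq x^{\ep/2}$, and there are $O((\log_2x)^3)$ pairs $(A,j)$. So Lemma \ref{Lem:Primes} (with $\ep/2$) and \eqref{Eq:Density} show that $O(x^{1+\ep})$ characters are discarded in all. In case (2) we have
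$$
1+2\theta(A+1)<2\qquad\text{and}\qquad\frac{3\theta(A+2)}{1+\theta}<\frac{3A+6}{2A+3}<2,
$$
so that $O(x^{2-\delta})$ characters are discarded, for some $\delta>0$.

Let $\chi$ be one of the remaining characters, and let $|t|\leq x^A$. By \eqref{Eq:Primes} and \eqref{Eq:kj},
$$
\sum_{y_0<p\leq Y}\frac{\chi(p)}{p^{\sigma+it}}\ll R\,\frac{y_0^{1-\sigma}}{\log y_0},\qquad\text{where}\quad R=\sum_{j\geq0}2^{j(1-\sigma)}\Big(\frac{j+1}{2^j}\Big)^{\theta}.
$$
The prime powers $p^j>y_0$ with $j\geq2$ contribute $O(y_0^{1/2-\sigma})$ in absolute value. Therefore Lemma \ref{Lem:Approx} gives
\begin{equation}\label{Eq:Euler}
\log L(\sigma+it,\chi)=-\sum_{p\leq y_0}\log\left(1-\frac{\chi(p)}{p^{\sigma+it}}\right)+O\left(R\,\frac{y_0^{1-\sigma}}{\log y_0}\right).
\end{equation}

In case (2) we have $R\ll1$, since $\theta>1-\sigma$. Estimating the sum in \eqref{Eq:Euler} trivially, we get
$$
\log L(\sigma+it,\chi)\ll\frac{y_0^{1-\sigma}}{\log y_0}\ll\frac{(\log x)^{1-\sigma}}{(\log_2x)^{\sigma}}.
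$$
This proves Theorem \ref{Thm:Strip}.

In case (1) we have $R\ll\sum_j2^{-j\theta/2}\ll A$. Given $T$, we take $A=\lceil\log T/\log x\rceil$. Then $T\leq Z\leq T^3$, and so
$$
\log y_0=\log_2T+\log_3T+O(1).
$$
Since $A\ll\log y_0$, we may exponentiate \eqref{Eq:Euler} to obtain, for $|t|\leq T$,
\begin{equation}\label{Eq:Product}
L(1+it,\chi)=\left(1+O\Big(\frac{A}{\log y_0}\Big)\right)\prod_{p\leq y_0}\left(1-\frac{\chi(p)}{p^{1+it}}\right)^{-1}.
\end{equation}
By Mertens' theorem, both $\prod_{p\leq y_0}(1-1/p)^{-1}$ and $\zeta(2)\prod_{p\leq y_0}(1+1/p)$ equal $e^{\gamma}\log y_0+O(1)$. This proves \eqref{Eq:One}.

It remains to prove \eqref{Eq:Asymp}. Put $J=\lfloor\log_2T\rfloor$ and $z=\log T/(10J)$. We have
$$
\sum_{p\mid q,\ p>z}\frac1p\leq\sum_{z<p\leq\log x}\frac1p+\frac1{\log_2x}=o(1).
$$
Hence, for both $w=z$ and $w=y_0$,
\begin{equation}\label{Eq:Mertens}
\prod_{p\leq w,\ p\nmid q}\left(1-\frac1p\right)^{-1}\sim e^{\gamma}\frac{\phi(q)}q\log_2T.
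\end{equation}
As $A=o(\log y_0)$, the upper bound in \eqref{Eq:Asymp} follows from \eqref{Eq:Product}.

For the lower bound we use the classical product of Fej\'er kernels
$$
W(t)=\prod_{p\leq z,\ p\nmid q}\ \sum_{|j|<J}\left(1-\frac{|j|}J\right)\left(\chi(p)p^{-it}\right)^j\geq0.
$$
This is a linear combination of terms $(a/b)^{-it}$ with integers $a,b\leq e^{2Jz}=T^{1/5}$. The absolute values of its coefficients sum to at most $J^{\pi(z)}\leq T^{1/5}$. Also $Y\leq T^{1/5}$. Integrating term by term, we find that $W$ has mean $1+O(T^{-2/5})$ on $[0,T]$. Similarly, for $p^j\leq Y$, the mean of $W(t)(\chi(p)p^{-it})^j$ is $1-j/J+O(T^{-2/5})$ if $p\leq z$, $p\nmid q$ and $j<J$, and is $O(T^{-2/5})$ otherwise. By Lemma \ref{Lem:Approx} we conclude that
\begin{align*}
\max_{0\leq t\leq T}\log|L(1+it,\chi)|&\geq\sum_{p\leq z,\ p\nmid q}\ \sum_{j<J,\ p^j\leq Y}\frac{1-j/J}{jp^j}+o(1)\\
&=-\sum_{p\leq z,\ p\nmid q}\log\left(1-\frac1p\right)+O\left(\frac{\log_2z}J+\frac zY\right)+o(1).
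\end{align*}
The error terms tend to $0$, and \eqref{Eq:Mertens} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm:Order}}

We first express the characters of order $g$ through power residue symbols. Let $K_d=\mathbb Q(e^{2\pi i/d})$. We let $\A=(\mathfrak a_d)$ run over the tuples indexed by the divisors $d>1$ of $g$, where $\mathfrak a_d$ is an integral ideal of $K_d$ coprime to $g$. Put
$$
|\A|=\prod_d\mathrm N\mathfrak a_d,\qquad\chi_{\A}(n)=\prod_d\Big(\frac n{\mathfrak a_d}\Big)_d.
$$
Then $\chi_{\A}(n)$ is completely multiplicative in both $n$ and $\A$, and there are $v^{o(1)}$ tuples with $|\A|=v$.

Let $\chi\in\F_g(x)$, and let $\ell\nmid g$ be a prime dividing its conductor. The component of $\chi$ at $\ell$ has conductor $\ell$ and some order $d\mid g$, with $\ell\equiv1\pmod d$. It therefore equals $(\frac{\cdot}{\mathfrak l})_d$ for one of the $\phi(d)$ primes $\mathfrak l$ of $K_d$ above $\ell$. Hence
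\begin{equation}\label{Eq:Param}
\chi=\chi'\chi_{\A}\quad\text{with }|\A|\leq x,
\end{equation}
where $\chi'$ is the product of the components at the primes dividing $g$. There are $O(1)$ possibilities for $\chi'$. We treat each separately and absorb it into the coefficients $a_p$.

Call a pair of positive integers $(n_1,n_2)$ \emph{degenerate} if no prime $p\nmid g$ divides $n_1n_2$ exactly once. Suppose that $n_1,n_2\leq N$ form a non-degenerate pair. By Kummer theory and Artin reciprocity, $\mathfrak a\mapsto(n_1n_2^{d-1}/\mathfrak a)_d$ is then a non-principal finite order Hecke character of $K_d$, to a modulus of norm $\ll(n_1n_2)^{\phi(d)}$. Thus
$$
D(s)=\sum_{\A}\frac{\chi_{\A}(n_1)\overline{\chi_{\A}}(n_2)}{|\A|^s}
$$
is a product of entire Hecke $L$-functions, of total degree $g-1$. The convexity bound gives $D(s)\ll(N^2|s|)^g$ for $\re(s)\geq1/2$. By Mellin inversion, for $V\geq1$,
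\begin{equation}\label{Eq:Hecke}
\sum_{\A}\chi_{\A}(n_1)\overline{\chi_{\A}}(n_2)e^{-|\A|/V}=\frac1{2\pi i}\int_{(1/2)}D(s)\Gamma(s)V^s\,ds\ll V^{1/2}N^{2g}.
\end{equation}
For a degenerate pair, the left-hand side is at most $V^{1+o(1)}$.

With $b_n$ as in \eqref{Eq:Power}, we define for each cell $I$
$$
B_I=\sum_{n\in I}|b_n|,\qquad\Delta_I=\sum_{\substack{n_1,n_2\in I\\(n_1,n_2)\text{ degenerate}}}|b_{n_1}b_{n_2}|.
$$
Suppose that $y>g$ and $u\leq k$. The $2u$ primes making up a degenerate pair then take at most $u$ distinct values. Therefore
\begin{equation}\label{Eq:Degenerate}
\sum_IB_I\leq k^u,\qquad\sum_I\Delta_I\leq\binom kuu^{2u}\leq(eku)^u.
\end{equation}

In our application $N$ is a large power of $x$, so \eqref{Eq:Hecke} is useless for $V=x$. We get around this by lengthening the sum over $\A$ with H\"older's inequality, as in \cite[Section 21]{FI98}.

\begin{lem}\label{Lem:Order}
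Let $g\geq2$, $A>0$, $0<\ep<1$ and $C>0$ be fixed. There exists $\kappa>0$ with the following property. If $T=x^A$, $m\leq x^A$ and $(\log x)^{1+\ep}\leq y\leq(\log x)^C$, then $S(\chi)\leq y^{-\kappa}$ for all but $O(x^{1-\kappa})$ characters $\chi\in\F_g(x)$.
\end{lem}

\begin{proof}
Put
$$
M=3(2A+3)/\ep,\qquad u=\lceil M\log x/\log y\rceil,\qquad r=\lceil8gM+4\rceil.
$$
Then $N=(2y)^u\leq x^{2M}$, and there are at most $x^{2A+1}$ cells. Since $k/u\gg y/\log x\geq y^{\ep/2}$, we have $(eu/k)^u\leq y^{-\ep u/3}\leq x^{-2A-3}$. Define
$$
E_I=\Delta_I^{1/2}+x^{-r/4}N^gB_I.
$$
By the Cauchy--Schwarz inequality and \eqref{Eq:Degenerate},
\begin{equation}\label{Eq:EI}
\sum_IE_I\leq\left(x^{2A+1}(eku)^u\right)^{1/2}+k^u/x\leq2k^u/x.
\end{equation}

Let $I$ be a cell and let $|c_n|\leq|b_n|$. For suitable $\omega_{\A}$ of modulus $1$, and $G=\sum_{|\A|\leq x}\omega_{\A}\chi_{\A}$, H\"older's inequality gives
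\begin{equation}\label{Eq:Holder}
\sum_{|\A|\leq x}\Big|\sum_{n\in I}c_n\chi_{\A}(n)\Big|=\sum_{n\in I}c_nG(n)\leq B_I^{1-1/r}\Big(\sum_{n\in I}|b_n||G(n)|^r\Big)^{1/r}.
\end{equation}
By multiplicativity, $G^r=\sum_{|\A|\leq x^r}\omega'_{\A}\chi_{\A}$, where $\sum|\omega'_{\A}|^2\leq x^{r+o(1)}$. Write $|b_n||G(n)|^r=b'_nG(n)^r$ with $|b'_n|=|b_n|$. Using the Cauchy--Schwarz inequality in $\A$, and then \eqref{Eq:Hecke} with $V=x^r$, we obtain
\begin{align*}
\Big(\sum_{n\in I}|b_n||G(n)|^r\Big)^2&\leq x^{r+o(1)}\sum_{\A}e^{-|\A|/x^r}\Big|\sum_{n\in I}b'_n\chi_{\A}(n)\Big|^2\\
&\leq x^{r+o(1)}\left(x^r\Delta_I+x^{r/2}N^{2g}B_I^2\right)\ll x^{2r+1}E_I^2.
\end{align*}
We insert this in \eqref{Eq:Holder}, take $c_n=b_n\lambda_n^j$, and apply Lemma \ref{Lem:Cells}. H\"older's inequality in $I$ and \eqref{Eq:EI} then give
$$
k^u\sum_{|\A|\leq x}S(\chi_{\A})^u\ll x^{1+1/(2r)}\sum_IB_I^{1-1/r}E_I^{1/r}\ll x^{1-1/(2r)}k^u.
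$$
Let $\kappa=1/(8rM)$, so that $y^{\kappa u}\leq N^{\kappa}\leq x^{1/(4r)}$. Then $S(\chi_{\A})>y^{-\kappa}$ for only $O(x^{1-1/(4r)})$ tuples with $|\A|\leq x$. The lemma follows from \eqref{Eq:Param}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Order}]
Put $T=x^A$ and $Z=xmT$, so that $\log Z\asymp\log x$. Fix $\theta>0$ small in terms of $A$. By \eqref{Eq:Density}, there are $O(x^{1/3})$ characters $\xi\in\F(xm)$ that are trivial or have $N(1-\theta,2T,\xi)>0$. We discard $\chi\in\F_g(x)$ if $\chi\psi$ is induced by such a $\xi$ for some $\psi\bmod m$. If $\chi_1$ and $\chi_2$ correspond to the same $\xi$, then $\chi_1\overline{\chi_2}$ has conductor dividing $m$ and order dividing $g$. There are $x^{o(1)}$ characters modulo $m$ of order dividing $g$, so we have discarded $O(x^{1/2})$ characters. For each remaining $\chi$, Lemma \ref{Lem:Approx} applies to every $\chi\psi$, with $\sigma=1$ and $Y=(\log Z)^{3/\theta}$.

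Let $y_0=(\log x)^{1+\ep/2}$. We apply Lemma \ref{Lem:Order}, with $\ep/2$ in place of $\ep$, to each $y=2^jy_0\leq Y$, taking $a_p=y/p$ for $p\leq Y$ and $a_p=0$ otherwise. Outside a further set of $O(x^{1-\kappa}\log_2x)$ characters, we get
$$
{\max}^*\Big|\sum_{y_0<p\leq Y}\frac{\chi(p)\psi(p)}{p^{1+it}}\Big|\ll y_0^{-\kappa}.
$$
Therefore, uniformly in $\psi\bmod m$ and $|t|\leq T$,
$$
L(1+it,\chi\psi)=(1+o(1))\prod_{p\leq y_0}\left(1-\frac{\chi(p)\psi(p)}{p^{1+it}}\right)^{-1}.
$$
Since $e^{\gamma}(1+\ep/2)<e^{\gamma}+\ep$, Mertens' theorem gives \eqref{Eq:Order}.

Now assume the zero-free half-plane. We may suppose that $\sigma_1\geq1/2$, and we fix $\sigma_1<\sigma_2<1$. For a non-degenerate pair $n_1,n_2\leq N$, the Borel--Carath\'eodory theorem and Hadamard's three circles theorem give
$$
\log D(s)\ll\big(\log(N(2+|s|))\big)^{1-c}\qquad(\re(s)\geq\sigma_2)
$$
for some fixed $c>0$. If $\log N\leq\log x(\log_2x)^5$, it follows that $D(s)\ll x^{o(1)}|s|$ in this half-plane. Taking $V=x$ in \eqref{Eq:Hecke} and integrating on the line $\re(s)=\sigma_2$, we find that for $|c_n|\leq|b_n|$,
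$$
\sum_{|\A|\leq x}\Big|\sum_{n\in I}c_n\chi_{\A}(n)\Big|^2\leq x^{1+o(1)}\Delta_I+x^{\sigma_2+o(1)}B_I^2.
$$
We use this in place of Lemma \ref{Lem:Mean} in the proof of Lemma \ref{Lem:Primes}, with the same choice of $u$. By \eqref{Eq:Degenerate} and \eqref{Eq:Choice},
$$
\sum_{|\A|\leq x}S(\chi_{\A})^{2u}\leq x^{1+o(1)}mT(eu/k)^u+x^{\sigma_2+o(1)}\leq x^{\sigma_2+o(1)}.
$$
Hence, under the hypotheses of that lemma, \eqref{Eq:Primes} holds for all but $x^{\sigma_2+o(1)}Z^{2\theta}$ characters in $\F_g(x)$. We take $\theta$ so small that $\sigma_2+2\theta(2A+1)<1$, and now put $y_0=1000\log Z\log_2Z$. The derivation of \eqref{Eq:Euler}, with $\sigma=1$ and $R\ll1$, shows that outside a set of $O(x^{1-\delta})$ characters we have
$$
L(1+it,\chi\psi)=\left(1+O\Big(\frac1{\log y_0}\Big)\right)\prod_{p\leq y_0}\left(1-\frac{\chi(p)\psi(p)}{p^{1+it}}\right)^{-1}
$$
for all $\psi\bmod m$ and $|t|\leq T$. Since $\log y_0=\log_2x+\log_3x+O(1)$, Mertens' theorem completes the proof.
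\end{proof}

\end{document}
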